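# A Short Proof of the Irrelevance Theorem for Risk Aversion and Time-Varying Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen and Palomino (2026) theorem that, in risk-adjusted affine models, risk aversion and time-varying risk do not affect elasticities with respect to first moment states. Two copies of an economy that start from different first moment states and receive the same shocks differ by a nonrandom path. Log certainty equivalents move one for one with nonrandom shifts, so this path solves the model without risk. The proof needs no entropy formulas and no matrix equations. Its irrelevance step also covers non-affine shock distributions and other recursive preferences.

## 1. Introduction

In many business cycle models, raising risk aversion changes average risk premia and leaves the response to productivity almost untouched (Tallarini 2000). Chen and Palomino (2026), henceforth CP, explain this with a general theorem. Their model has Epstein and Zin (1989) preferences, conditionally affine constraints, and two kinds of states. Higher moment states, such as volatility, govern the distribution of shocks. First moment states, such as capital and productivity, do not. The theorem says that elasticities with respect to first moment states depend neither on risk aversion nor on the dynamics of risk.

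CP prove this by undetermined coefficients. They split each equilibrium condition into a mean and an entropy (their Proposition 1), compute the entropies (Lemma 1), and stack the resulting system (Lemma 2). They then derive four matrix equations (Proposition 2) and check which parameters enter the first two.

We replace these calculations with a comparison. Run the economy twice with the same shocks, from different first moment states. The gap between the two runs is nonrandom, so every risk adjustment is the same in both. Subtracting the two sets of equilibrium conditions shows that the gap solves the model without risk. The elasticities in question describe exactly this gap.

The risk adjustments cancel, so we never need to know what they are. In particular, the irrelevance step does not use affine cumulant generating functions (CGFs), independence of the shocks, or a linear law of motion for risk. Those assumptions enter only in a final paragraph, which handles the loadings on higher moment states.

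**Related Literature.** The theorem is due to CP, and theirs is the only proof we know at this level of generality. Backus, Ferriere, and Zin (2015) obtain separation results in particular business cycle models. Malkhozov (2014) and Lopez, Lopez-Salido, and Vazquez-Grande (2018) develop risk-adjusted affine solutions. Schmitt-Grohé and Uribe (2004) and Benigno, Benigno, and Nisticò (2013) give related results for perturbation solutions.

Our ingredients are classical. That an exponential certainty equivalent moves one for one with a sure payment is the absence of wealth effects under constant absolute risk aversion (Pratt 1964). Comparing paths under common shocks is a standard way to compute impulse responses (Koop, Pesaran, and Potter 1996). The conclusion is a form of certainty equivalence, in the spirit of Simon (1956) and Theil (1957). The closest antecedent is CP's Section 2.1, which notes that the risk term of a two-period Euler equation vanishes on differentiation, leaving the perfect foresight response. Our contribution is to apply sure shifts directly to the general equilibrium conditions, which makes their general calculation unnecessary.

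Section 2 shows the argument with two periods. Section 3 gives the general theorem and its extensions, and Section 4 concludes.

## 2. The Argument in a Two-Period Model

In CP's two-period economy, log consumption at the two dates and the log return on capital are

$$c=x+\alpha k-i,\qquad c_1=x+\varepsilon+\alpha(k+i),\qquad r_1=x+\varepsilon-(1-\alpha)(k+i).$$

Here $x$ is productivity, $k$ is capital, $i$ is investment, $\alpha\in(0,1)$, and $\varepsilon$ is a shock. With risk aversion $\gamma$ and intertemporal elasticity $\psi$, the Euler equation is

$$\log \mathbb E\exp\Big[-\tfrac1\psi(c_1-c)+r_1+\big(\tfrac1\psi-\gamma\big)(c_1-w)\Big]=0,\qquad w=\tfrac{1}{1-\gamma}\log\mathbb E\,e^{(1-\gamma)c_1}.$$

Starting from an equilibrium, raise $x$ by $\hat x$ and $i$ by $\hat i$. Both $c_1$ and $w$ rise by the sure amount $\hat x+\alpha\hat i$, so $c_1-w$ does not move. The left side of the Euler equation therefore changes by exactly $-(1+\alpha)\hat i/\psi+\hat x-(1-\alpha)\hat i$. Equilibrium is preserved if and only if

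$$\hat i=\frac{\psi}{1+\alpha+\psi(1-\alpha)}\,\hat x .$$

This is CP's elasticity, found without specifying the distribution of $\varepsilon$.

## 3. The General Irrelevance Theorem

Section 3.1 sets out CP's model, and Section 3.2 defines its riskless counterpart. Section 3.3 states the theorem, and Section 3.4 extends it.

### 3.1. Model Structure

The parameters are risk aversion $\gamma$, the parameters $\theta_h$ of the higher moment process, and all remaining parameters $\theta_0$. The endogenous variables are $z_t\in\mathbb R^{n_z}$. The exogenous first moment states $x_t\in\mathbb R^{n_x}$ and higher moment states $h_t\in\mathcal H\subseteq\mathbb R^{n_h}$ follow

$$x_{t+1}=\mu_x+\Phi_xx_t+\epsilon_{x,t+1},\qquad h_{t+1}=\mu_h+\Phi_hh_t+\epsilon_{h,t+1}, \tag{1}$$

where $\mu_x$ and $\Phi_x$ belong to $\theta_0$. Given date-$t$ information, the two shocks are independent and their distributions depend on the state only through $h_t$.

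Write $\mathbb L_t[u]=\log\mathbb E_t\exp(u)$, applied to vectors entry by entry. The log certainty equivalent of log utility $v_{t+1}=A_vz_{t+1}$ is

$$w_t=\tfrac1{1-\gamma}\,\mathbb L_t[(1-\gamma)v_{t+1}]. \tag{2}$$

The log discount factor is $m^*_{t+1}+(1/\psi-\gamma)(v_{t+1}-w_t)$. Its first term and the log returns $r_{t+1}$ are linear in $z_{t+1}$, so we write $m^*_{t+1}\mathbf 1+r_{t+1}=Az_{t+1}$.

**Assumption 1 (Affine constraints).** The equilibrium conditions are $F_t(z,x)=0$, where

$$F_t(z,x)=\begin{pmatrix}\mathbb L_t[D_zz_{t+1}+D_xx_{t+1}]-b-B_zz_t-B_lz_{t-1}-B_xx_t\\[3pt] \mathbb L_t\big[Az_{t+1}+(1/\psi-\gamma)(v_{t+1}-w_t)\mathbf 1\big]\end{pmatrix}\in\mathbb R^{n_z}, \tag{3}$$

and $\psi,b,B_z,B_l,B_x,D_z,D_x,A,A_v$ depend on $\theta_0$ only.

**Assumption 2 (Affine CGFs).** For all row vectors $\nu_x$ and $\nu_h$, both $\mathbb L_t[\nu_x\epsilon_{x,t+1}]$ and $\mathbb L_t[\nu_h\epsilon_{h,t+1}]$ are finite and affine in $h_t$. Their coefficients may depend on all parameters.

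The upper block of (3) contains the constraints and the lower block the Euler equations. CP state their theorem for this same system, with each $\mathbb L_t$ written as a conditional mean plus an entropy.¹

An *affine rule* is a law of motion

$$z_t=\bar z+Z_zz_{t-1}+Z_xx_t+Z_hh_t. \tag{4}$$

Let $s=(z_{-1},x_0)$ collect the initial first moment states. For a given rule, let $R(s,h)$ be the value of $F_0$ when (1) and (4) start from $s$ and $h_0=h$. It is finite by Assumption 2 and independence. The rule is an *equilibrium* if $R(s,h)=0$ for all $s$ and all $h\in\mathcal H$. Since the model is time invariant, this imposes the equilibrium conditions at every date.

> ¹ At $\gamma=1$, take the limit $w_t=\mathbb E_tv_{t+1}$. The properties of $w_t$ used below pass to this limit. If $w_t$ is also carried as a coordinate $A_wz_t$, include the row $w_t-A_wz_t$ in (3) and the row $A_v\hat z_{t+1}-A_w\hat z_t$ in (5). The proofs are unchanged.

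### 3.2. The Riskless Economy

Without risk, and in deviations from a reference path, the equilibrium conditions are $\hat F_t(\hat z,\hat x)=0$, where

$$\hat F_t(\hat z,\hat x)=\begin{pmatrix}D_z\hat z_{t+1}+D_x\hat x_{t+1}-B_z\hat z_t-B_l\hat z_{t-1}-B_x\hat x_t\\[3pt] A\hat z_{t+1}\end{pmatrix}. \tag{5}$$

A pair $(Z_z,Z_x)$ generates from $(\hat z_{-1},\hat x_0)=s$ the nonrandom path

$$\hat z_t=Z_z\hat z_{t-1}+Z_x\hat x_t,\qquad \hat x_{t+1}=\Phi_x\hat x_t. \tag{6}$$

Let $\hat R(s)$ be the value of $\hat F_0$ on this path. The pair *solves the riskless economy* if $\hat R(s)=0$ for all $s$. Equations (5) and (6) involve no parameter outside $\theta_0$, so we denote the set of solutions by $\mathcal S(\theta_0)$.

A *selection criterion* is any condition on $(Z_z,Z_x)$ that does not refer to $\gamma$ or $\theta_h$. The usual example is stability of $Z_z$.

### 3.3. Irrelevance Theorem

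We first record how the equilibrium conditions respond to a sure shift.

**Proposition 1.** *If $F_t(z,x)$ is finite and the sequences $\hat z$ and $\hat x$ are nonrandom, then*

$$F_t(z+\hat z,\,x+\hat x)=F_t(z,x)+\hat F_t(\hat z,\hat x).$$

*Proof.* For nonrandom $c$ we have $\mathbb L_t[u+c]=\mathbb L_t[u]+c$, because $e^c$ factors out of the expectation. By (2), the shift raises both $v_{t+1}$ and $w_t$ by $A_v\hat z_{t+1}$, so $v_{t+1}-w_t$ is unchanged. Taking the remaining shifts outside $\mathbb L_t$ in (3) gives (5). ∎

Fix points $h^0,\dots,h^{n_h}$ of $\mathcal H$, not necessarily distinct, whose affine hull contains $\mathcal H$.

**Theorem 1.** *Let Assumptions 1 and 2 hold. For any $\gamma$ and $\theta_h$, the rule (4) is an equilibrium if and only if*

- *(i) $(Z_z,Z_x)\in\mathcal S(\theta_0)$, and*
- *(ii) $R(0,h^j)=0$ for $j=0,\dots,n_h$.*

*In particular, suppose a selection criterion singles out one pair in $\mathcal S(\theta_0)$. Then an equilibrium of the form (4) meeting the criterion exists exactly when (ii) can be solved for $(\bar z,Z_h)$, and in every such equilibrium*

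$$Z_z\text{ and }Z_x\text{ are the same for all }\gamma\text{ and }\theta_h.$$

Appendix A gives the proof.

This is CP's Theorem 1, with the two provisos of their proof made explicit. The first is selection. Written out, (i) is their quadratic equation for $Z_z$ together with their Sylvester equation for $Z_x$. They choose a root of the former by standard criteria and solve the latter by inverting a matrix, which singles out one pair in $\mathcal S(\theta_0)$.

The second is solvability. Condition (ii) consists of $n_z(1+n_h)$ equations in as many unknowns. It takes the place of their equations for $Z_h$ and the intercept, which they take to have a solution. Appendix B shows that neither proviso follows from Assumptions 1 and 2 and that neither can be dropped. The equivalence in Theorem 1 holds without them.

### 3.4. Extensions

**Other shock distributions.** Step 1 of the proof requires only that $F_0$ be finite and that the conditional distribution of $(\epsilon_{x,t+1},h_{t+1})$ depend on the state through $h_t$ alone. It is unchanged if $\bar z+Z_hh_t$ is replaced by an arbitrary function $f(h_t)$. Thus (i) holds in every equilibrium of the form $z_t=Z_zz_{t-1}+Z_xx_t+f(h_t)$, even with correlated shocks, non-affine CGFs, and nonlinear volatility dynamics.

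**Other preferences.** Proposition 1 uses one fact about preferences: adding a constant to $v_{t+1}$ adds it to $w_t$ and leaves the risk adjustment in the discount factor unchanged. Step 1 therefore applies to any preferences with this property, provided that risk attitudes and beliefs depend on the state only through $h_t$. One example is time-varying risk aversion $\gamma(h_t)$. Another is the smooth ambiguity model in CP's Section 4.4. There the constant passes through the inner certainty equivalent and then the outer one, so it cancels from both differences that enter the discount factor.

## 4. Conclusion

A change in first moment states shifts the future path of the economy by a sure amount. Such a shift leaves all risk adjustments unchanged, so it must satisfy the equilibrium conditions of the riskless economy. This proves irrelevance. The distributional assumptions are needed only to reduce the rest of the solution to finitely many equations.

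## Appendix A. Proof of Theorem 1

*Step 1: Irrelevance.* Fix a rule (4), and run it from $(s,h)$ and from $(0,h)$. The distribution of the shocks depends only on the higher moment states, so we may give both runs the same shocks and the same path $h_t$. Subtracting (1) and (4) across the runs shows that their difference is the nonrandom path (6) from $s$. By Proposition 1,

$$R(s,h)=R(0,h)+\hat R(s). \tag{7}$$

Hence $R$ vanishes everywhere if and only if both $\hat R$ and $R(0,\cdot)$ do. The first of these conditions is (i).

*Step 2: The remaining coefficients.* Consider variables of the form $a+a_hh+\nu_x\epsilon_{x,1}+\nu_h\epsilon_{h,1}$, with coefficients that do not depend on $h$. By independence and Assumption 2, $\mathbb L_0$ maps each such variable to an affine function of $h$. In the run from $(0,h)$, the entries of $z_0$, $x_1$, and $z_1$ have this form. So $w_0$ is affine in $h$, and both arguments of $\mathbb L_0$ in (3) have this form as well. Thus $R(0,h)$ is affine in $h$. It vanishes on $\mathcal H$ if and only if it vanishes at $h^0,\dots,h^{n_h}$, which is (ii).

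The last assertion of the theorem follows because neither $\mathcal S(\theta_0)$ nor the selection criterion involves $\gamma$ or $\theta_h$. ∎

## Appendix B. The Need for Selection and Solvability

These examples concern the statement of the theorem and play no part in its proof. Both satisfy Assumptions 1 and 2.

**Example 1 (Selection).** Let $z_t=(v_t,r_t,m_t^*)$, $\psi=1$, and $h_t\equiv0$, and let $x_t$ be i.i.d. standard normal. The constraints are $r_t=x_t$ and $m_t^*=0$. If $a$ is the loading of $v_t$ on $x_t$ in an affine rule, the Euler equation reads

$$0=\tfrac12\big(1+(1-\gamma)a\big)^2-\tfrac12(1-\gamma)^2a^2=\tfrac12+(1-\gamma)a .$$

For $\gamma\ne1$, affine equilibria exist, and all of them have $a=1/(2(\gamma-1))$. So $Z_x$ varies with $\gamma$. The reason is that the riskless economy leaves $v_t$ undetermined, and (ii) then chooses within $\mathcal S(\theta_0)$. The matrix that CP invert is singular in this example. At $\gamma=1$ the model has no equilibrium at all.

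**Example 2 (Solvability).** Let $z_t$ be a scalar, with the single equilibrium condition

$$z_t=\mathbb L_t\big[\tfrac12z_{t+1}+x_{t+1}\big].$$

Given $h_t$, let $x_{t+1}\sim N(0,1+4h_t)$ and $h_{t+1}\sim\text{Poisson}(1+h_t/2)$ be independent. The riskless economy requires $(1-Z_z/2)\hat z_0=0$ for all $s$, so its only stable solution is $Z_z=Z_x=0$. With this pair and $Z_h=2y$, the slope of $R(0,h)$ in $h$ is

$$\tfrac12\,(e^y+3-4y)\ \ge\ \tfrac12\,(7-4\log4)\ >\ 0 .$$

Stability selects a unique pair, but (ii) has no solution.

## References

Backus, D., A. Ferriere, and S. Zin (2015). Risk and ambiguity in models of business cycles. *Journal of Monetary Economics* 69, 42–63.

Benigno, G., P. Benigno, and S. Nisticò (2013). Second-order approximation of dynamic models with time-varying risk. *Journal of Economic Dynamics and Control* 37(7), 1231–1247.

Chen, A. Y., and F. Palomino (2026). An irrelevance theorem for risk aversion and time-varying risk. arXiv:2606.05554.

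Epstein, L. G., and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. *Econometrica* 57(4), 937–969.

Koop, G., M. H. Pesaran, and S. M. Potter (1996). Impulse response analysis in nonlinear multivariate models. *Journal of Econometrics* 74(1), 119–147.

Lopez, P., D. Lopez-Salido, and F. Vazquez-Grande (2018). Risk-adjusted linearizations of dynamic equilibrium models. Banque de France Working Paper 702.

Malkhozov, A. (2014). Asset prices in affine real business cycle models. *Journal of Economic Dynamics and Control* 45, 180–193.

Pratt, J. W. (1964). Risk aversion in the small and in the large. *Econometrica* 32(1–2), 122–136.

Schmitt-Grohé, S., and M. Uribe (2004). Solving dynamic general equilibrium models using a second-order approximation to the policy function. *Journal of Economic Dynamics and Control* 28(4), 755–775.

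Simon, H. A. (1956). Dynamic programming under uncertainty with a quadratic criterion function. *Econometrica* 24(1), 74–81.

Tallarini, T. D. (2000). Risk-sensitive real business cycles. *Journal of Monetary Economics* 45(3), 507–532.

Theil, H. (1957). A note on certainty equivalence in dynamic planning. *Econometrica* 25(2), 346–349.
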